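\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{satz}{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{coro}[satz]{Corollary}
\newtheorem{defi}[satz]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tm}{\tau_{\mu}}
\newcommand{\wcl}[1]{\overline{#1}^{\,w^*}}
\newcommand{\ball}[1]{\mathrm{B}_{#1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bew}{\noindent{\em Proof}: }
\newcommand{\ebew}{\hfill\rule{1.2ex}{1.2ex}\par\bigskip}
\newcommand{\abschnitt}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}
\begin{center}
{\bf A short route to the measure topology of L-embedded Banach spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A Banach space is L-embedded if it is an $l^1$-direct summand of its bidual.
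Pfitzner showed that such a space carries an abstract measure topology, and
that the theorem of Buhvalov--Lozanovskii on convex sets closed in measure
holds for this topology. We give a short proof of both results from the
theorems of Hahn--Banach and Banach--Alaoglu. It rests on an explicit
description: on bounded sets the topology is generated by the functions
$z\mapsto\norm{z-a}-\norm{z-b}$. The construction also shows that the topology
is Hausdorff.
\end{abstract}

\abschnitt{\S 1 Introduction}
This note takes up Pfitzner's article \cite{Pf}, which extends convergence in
measure from bounded subsets of $\mathrm{L}^1$ to arbitrary L-embedded spaces.
Two theorems are central there. The first, \cite[Th.~4]{Pf}, says that each
L-embedded space $X$ has an abstract measure topology $\tm$. The second,
\cite[Th.~10]{Pf}, generalizes the theorem of Buhvalov--Lozanovskii \cite{BL}:
a norm closed bounded convex set $C\subset X$ is $\tm$-closed exactly when the
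L-projection maps the $w^*$-closure of $C$ in $X''$ onto $C$. We reprove them as
Theorems \ref{existence} and \ref{BL}, the latter for arbitrary convex sets.

The original proofs have four ingredients. The $w^*$-accumulation points of
asymptotic $l^1$-sequences are located by transporting the decomposition of
$(l^1)''$ and applying a quantitative form of a theorem of Li
\cite[Lem.~1]{PfNote}. Such sequences are produced by an induction going back
to Godefroy \cite[Th.~2]{PfNote}. The topology is obtained from the theory of
sequential limit spaces. Finally, a second and longer induction
\cite[Lem.~8]{Pf} builds convex combinations and $l^1$-estimates
simultaneously.

Here all this is replaced by one cycle of three implications, Proposition
\ref{key}. The accumulation points are located by the triangle inequality for
two convex combinations. The $l^1$-estimate is a telescoping sum. Limits are
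unique by construction. The second induction disappears, because convexity is
dealt with beforehand by separating a convex set from a ball (Lemma \ref{HB}).
As a by-product, $\tm$ is Hausdorff, which is left open in
\cite[\S 1]{Pf}, and its restrictions to bounded sets are Fr\'echet spaces,
which \cite[Lem.~6]{Pf} obtains only when addition is $\tm$-continuous.

The individual devices have predecessors. Differences of distances are the
functions behind Gromov's horofunction compactification (see \cite{Gu}).
Normalized sequences satisfying (\ref{null}) below are known as $\ell_1$-type
or L-orthogonal sequences \cite{KSW,AMR}. That $\tm$-null sequences satisfy
(\ref{null}) is implicit in \cite[\S 5]{Pf} and has been used in fixed point
theory \cite{Ja}. The recursion in (i)$\Rightarrow$(ii) of Proposition
\ref{key} is the usual one for L-orthogonal sequences, and separation from a
ball also occurs in that context; see \cite[\S 3]{AMR}, which follows Maurey.
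The distance estimate in (ii)$\Rightarrow$(iii) is essentially
\cite[Lem.~5(ii)]{KPS}, where it is deduced from a result of Knaust and Odell.
We use instead James' idea \cite{James} of comparing convex combinations with
successive supports.

\abschnitt{\S 2 Notation, Background}
Scalars are real or complex. We regard a Banach space $X$, with closed unit
ball $\ball{X}$, as a subspace of its bidual $X''$, and write $\wcl{C}$ for the
$w^*$-closure in $X''$ of a set $C\subset X$. Boundedness refers to the norm.
The space $X$ is {\em L-embedded} if $X''=X\oplus X_s$ for a subspace $X_s$
such that
$$\norm{x+x_s}=\norm{x}+\norm{x_s}\qquad(x\in X,\ x_s\in X_s).$$
In that case $P$ is the projection of $X''$ onto $X$ with kernel $X_s$. For
examples see \cite[Ch.~IV]{HWW}.

A sequence $(x_n)$ of nonzero vectors {\em spans $l^1$ asymptotically} if there
are numbers $0<t_n\le1$ with $t_n\to1$ such that
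\begin{equation}\label{asy}
\Bigl\|\sum\alpha_nx_n\Bigr\|\ \ge\ \sum t_n\norm{\alpha_nx_n}
\end{equation}
for all finitely supported scalar sequences $(\alpha_n)$. This is the
definition of \cite{Pf}, with $t_n=1-\delta_n$. The property passes to
subsequences, and it forces the $x_n$ to be pairwise distinct.

The following standard consequence of the Hahn--Banach theorem holds in every
Banach space.

\begin{lemma}\label{HB}
Let $C\subset X$ be convex and let $u\in\wcl{C}$.
\begin{itemize}
\item[(a)] $\dist(x,C)\le\norm{u-x}$ for all $x\in X$.
\item[(b)] There is a bounded net $(c_\gamma)$ in $C$ with
$c_\gamma\xrightarrow{w^*}u$ and $\norm{c_\gamma}\to\norm{u}$.
\end{itemize}
\end{lemma}
\bew (a) Suppose $d=\dist(x,C)>0$. Separating $C-x$ from the open ball of
radius $d$ about $0$, we get $x'\in X'$ of norm one with
$\mathrm{Re}\,x'\ge d$ on $C-x$. Hence
$\norm{u-x}\ge\mathrm{Re}\,(u-x)(x')\ge d$.

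(b) Let $V$ be a convex $w^*$-open neighbourhood of $u$ and let
$k\in\mathbb{N}$. Since $u\in\wcl{C\cap V}$, part (a) with $x=0$ gives
$c_{V,k}\in C\cap V$ with $\norm{c_{V,k}}<\norm{u}+1/k$. The net $(c_{V,k})$
$w^*$-converges to $u$, and its norms converge to $\norm{u}$ because the norm
is $w^*$-lower semicontinuous.\ebew

\abschnitt{\S 3 Abstract measure topology}
We first restate \cite[Def.~3]{Pf}. A topology is {\em sequential} if each of
its sequentially closed sets is closed.

\begin{defi}\label{def}
An abstract measure topology on a Banach space $X$ is a topology $\tm$ with the
following properties.
\begin{enumerate}
\item It is sequential, and no sequence has two different limits.
\item The norm topology is finer than $\tm$.
\item A sequence $(x_n)$ $\tm$-converges to $x$ exactly when $(x_n-x)$ is
$\tm$-null.
\item Bounded sequences spanning $l^1$ asymptotically are $\tm$-null.
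Conversely, a $\tm$-null sequence is bounded, and one of its subsequences is
norm null or spans $l^1$ asymptotically.
\end{enumerate}
\end{defi}

Let $\sigma$ be the coarsest topology on $X$ for which all the functions
$$h_{a,b}(z)=\norm{z-a}-\norm{z-b}\qquad(a,b\in X)$$
are continuous. It is coarser than the norm topology. It is translation
invariant because translations permute the $h_{a,b}$. It is Hausdorff because
$h_{a,b}(a)<0<h_{a,b}(b)$ for $a\ne b$. Since $h_{a,b}=h_{a,0}-h_{b,0}$, a net
$(x_\gamma)$ is $\sigma$-null if and only if
\begin{equation}\label{null}
\norm{a+x_\gamma}-\norm{x_\gamma}\to\norm{a}\qquad\mbox{for all }a\in X.
\end{equation}
Both theorems will be read off from the next result.

\begin{proposition}\label{key}
For a bounded subset $M$ of an L-embedded space $X$ these three conditions are
equivalent.
\begin{itemize}
\item[(i)] $0$ belongs to the $\sigma$-closure of $M$.
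\item[(ii)] Some sequence in $M$ is norm null or spans $l^1$ asymptotically.
\item[(iii)] There are $x_s\in X_s$ and a net $(x_\gamma)$ in $M$ with
$x_\gamma\xrightarrow{w^*}x_s$ and $\norm{x_\gamma}\to\norm{x_s}$.
\end{itemize}
\end{proposition}
\bew If $0$ is in the norm closure of $M$, all three conditions hold. So we
assume that $M$ is bounded away from $0$.

\smallskip\noindent
(i)$\Rightarrow$(ii): Take a $\sigma$-null net $(x_\gamma)$ in $M$. Passing to
a subnet, we have $\norm{x_\gamma}\to r>0$. By (\ref{null}) and homogeneity,
both $\norm{a+\alpha x_\gamma}$ and $\norm{a}+\norm{\alpha x_\gamma}$ tend to
$\norm{a}+|\alpha|r$, for each $a\in X$ and each scalar $\alpha$. These
functions of $(a,\alpha)$ have a common Lipschitz constant. So, if $E\subset X$
is a finite-dimensional subspace, they tend to $1$ uniformly on the compact set
$\{(a,\alpha):a\in E,\ \norm{a}+|\alpha|r=1\}$. By homogeneity again, for every
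such $E$ and every $0<q<1$ there is $y\in M$ with
$$\norm{a+\alpha y}\ge q\,(\norm{a}+\norm{\alpha y})
\qquad\mbox{for all }a\in E\mbox{ and all scalars }\alpha.$$
Put $t_n=n/(n+1)$ and choose $y_1,y_2,\ldots$ successively, $y_n$ being such a
vector for $E=\mathrm{span}\{y_k:k<n\}$ and $q=t_n/t_{n+1}$. For any scalars
$\alpha_k$, the sums $S_n=\sum_{k\le n}\alpha_ky_k$ (with $S_0=0$) satisfy
$$t_{n+1}\norm{S_n}-t_n\norm{S_{n-1}}\ \ge\ t_n\norm{\alpha_ny_n}.$$
Summation gives
$\norm{S_N}\ge t_{N+1}\norm{S_N}\ge\sum_{n\le N}t_n\norm{\alpha_ny_n}$, which
is (\ref{asy}).

\smallskip\noindent
(ii)$\Rightarrow$(iii): Let $(x_n)$ in $M$ satisfy (\ref{asy}). Passing to a
subsequence, we have $\norm{x_n}\to r$. By Banach--Alaoglu a subnet
$w^*$-converges to some $u=x+x_s$ with $x\in X$, $x_s\in X_s$, and
\begin{equation}\label{upper}
\norm{x}+\norm{x_s}=\norm{u}\le r.
\end{equation}
Given $\eps>0$, choose $m$ such that $t_n\norm{x_n}\ge r-\eps$ for $n\ge m$.
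The point $u$ lies in the $w^*$-closure of every tail of $(x_n)$. By Lemma
\ref{HB}(a), every tail therefore has a convex combination within
$\norm{x_s}+\eps$ of $x$. Take one such combination $y$, formed from
$x_m,\ldots,x_{m'}$ say, and another one $z$ formed from terms beyond $x_{m'}$.
Then (\ref{asy}) gives
$$2(r-\eps)\le\norm{y-z}\le\norm{y-x}+\norm{x-z}\le2(\norm{x_s}+\eps).$$
Thus $\norm{x_s}\ge r$. By (\ref{upper}), $x=0$ and $\norm{x_s}=r$, so the
subnet is as required.

\smallskip\noindent
(iii)$\Rightarrow$(i): For $a\in X$, lower semicontinuity of the norm and the
triangle inequality give
$$\norm{a}+\norm{x_s}=\norm{a+x_s}\le\liminf\norm{a+x_\gamma}
\le\limsup\norm{a+x_\gamma}\le\norm{a}+\norm{x_s}.$$
Hence $(x_\gamma)$ satisfies (\ref{null}).\ebew

\begin{satz}\label{existence}
An L-embedded Banach space $X$ has exactly one abstract measure topology $\tm$.
It is Hausdorff, and for sequences
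\begin{equation}\label{conv}
x_n\xrightarrow{\tm}x\quad\Longleftrightarrow\quad
(x_n)\mbox{ is bounded and }x_n\xrightarrow{\sigma}x.
\end{equation}
\end{satz}
\bew Call a set $\tm$-closed if it contains the $\sigma$-limit of each of its
bounded $\sigma$-convergent sequences. Such sets are stable under intersections
and, by passing to subsequences, under finite unions. They define a topology
$\tm$ lying between $\sigma$ and the norm topology. In particular $\tm$ is
Hausdorff.

If the right side of (\ref{conv}) holds, then a $\tm$-closed set containing
$x_n$ for infinitely many $n$ contains $x$. This says that
$x_n\xrightarrow{\tm}x$. Conversely, let $x_n\xrightarrow{\tm}x$. Then
$x_n\xrightarrow{\sigma}x$. If $(x_n)$ were unbounded, it would have a
subsequence with $\norm{x_{n_k}}>\norm{x}+k$. The set of these $x_{n_k}$ is
$\tm$-closed because its bounded subsets are finite, yet it does not contain
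$x$. This contradiction proves (\ref{conv}). Properties 1--3 of Definition
\ref{def} follow at once.

We turn to property 4. Let $(x_n)$ be bounded and span $l^1$ asymptotically. By
(ii)$\Rightarrow$(i) of Proposition \ref{key}, no subsequence avoids a
$\sigma$-neighbourhood of $0$. So $(x_n)$ is $\sigma$-null, and thus
$\tm$-null. Conversely, let $(x_n)$ be $\tm$-null, hence bounded and
$\sigma$-null. If no subsequence is norm null, we drop finitely many terms to
get $\inf\norm{x_n}>0$. Then (i)$\Rightarrow$(ii) gives indices $n_k$ such that
$(x_{n_k})$ spans $l^1$ asymptotically. The $n_k$ are pairwise distinct, so a
subsequence of them is increasing.

For uniqueness, let $\tau$ and $\tau'$ satisfy Definition \ref{def}. By
properties 2 and 4, every subsequence of a $\tau$-null sequence has a
$\tau'$-null subsequence. So $\tau$-null sequences are $\tau'$-null, and vice
versa. By properties 3 and 1, $\tau=\tau'$.\ebew

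The next corollary is not needed for Theorem \ref{BL}. A topological space is a
{\em Fr\'echet space} if each point in the closure of a subset is the limit of
a sequence from that subset.

\begin{coro}\label{bounded}
On a bounded subset of an L-embedded space $X$ the topologies $\tm$ and
$\sigma$ coincide and make it a Fr\'echet space. If $X$ is separable, this
space is metrizable.
\end{coro}
\bew Let $x$ be in the $\sigma$-closure of a bounded set $M$. By
(i)$\Rightarrow$(ii) for $M-x$, it is the $\tm$-limit of a sequence in $M$.
Since $\tm$ is finer than $\sigma$, the $\sigma$-closure of $M$, its
$\tm$-closure and the set of $\tm$-limits of its sequences are all equal. This
proves the first assertion. Next,
$|h_{a,b}-h_{a',b'}|\le\norm{a-a'}+\norm{b-b'}$ on $X$. So for separable $X$
countably many real functions generate the Hausdorff topology $\sigma$, which
is then metrizable.\ebew

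\abschnitt{\S 4 The theorem of Buhvalov--Lozanovskii revisited}
For convex sets, Lemma \ref{HB}(b) supplies the convergence of norms required
in Proposition \ref{key}(iii). This gives \cite[Th.~10]{Pf}.

\begin{satz}\label{BL}
Let $C$ be a convex subset of an L-embedded Banach space $X$. Then $P\wcl{C}$
is the set of all $\tm$-limits of sequences in $C$. In particular, these two
conditions are equivalent.
\begin{itemize}
\item[(i)] $P\wcl{C}=C$.
\item[(ii)] $C$ is $\tm$-closed.
\end{itemize}
\end{satz}
\bew By translation it suffices to show that $\wcl{C}$ meets $X_s=\ker P$ if
and only if $C$ contains a $\tm$-null sequence.

If $(c_n)$ is a $\tm$-null sequence in $C$, then by (\ref{conv}) its terms form
a bounded set satisfying Proposition \ref{key}(i). Condition (iii) of the
proposition provides a point of $\wcl{C}\cap X_s$.

If $x_s\in\wcl{C}\cap X_s$, then Lemma \ref{HB}(b) gives a bounded subset of
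$C$ satisfying Proposition \ref{key}(iii). Condition (ii) of the proposition
provides a sequence in this subset which is $\tm$-null by Definition \ref{def}.

The last assertion follows because $\tm$ is sequential.\ebew

The case of subspaces, \cite[Cor.~11]{Pf}, also involves Li's criterion
(\cite{Li}, \cite[IV.1.2]{HWW}). Since Lemma \ref{HB} gives that criterion in a
few lines, we include the argument.

\begin{coro}\label{sub}
A closed subspace $Y$ of an L-embedded space $X$ is L-embedded exactly when
$\ball{Y}$ is $\tm$-closed.
\end{coro}
\bew Identify $Y''$ with $\wcl{Y}\subset X''$. Its unit ball is
$\wcl{\ball{Y}}$ by Goldstine's theorem, and $P$ is contractive. So by Theorem
\ref{BL}, $\ball{Y}$ is $\tm$-closed if and only if $PY''=Y$. If this holds,
then $Y''=Y\oplus(Y''\cap X_s)$ and $Y$ is L-embedded.

Conversely, let $Y$ be L-embedded with complement $Y_s$ in $Y''$. Take
$u\in Y_s$ and write $u=x+x_s$ with $x=Pu$. Lemma \ref{HB}(b) for $C=Y-x$ gives
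a net $(y_\gamma)$ in $Y$ with $y_\gamma\xrightarrow{w^*}u$ and
$\norm{y_\gamma-x}\to\norm{x_s}$. Using the two decompositions,
$$\norm{y_\gamma}+\norm{u}=\norm{y_\gamma-u}
=\norm{y_\gamma-x}+\norm{x_s}\to2\norm{x_s}.$$
As $\liminf\norm{y_\gamma}\ge\norm{u}$, we get
$\norm{x}+\norm{x_s}=\norm{u}\le\norm{x_s}$. Thus $Pu=0$, and $PY''=Y$.\ebew

\noindent Remarks:\\
1. For bounded convex $C$, Theorem \ref{BL} and Corollary \ref{bounded} show
that $P\wcl{C}$ is the $\tm$-closure of $C$.\\
2. The statement of \cite[Lem.~8]{Pf} is recovered as well. Let $C$ be convex
and $u\in\wcl{C}\setminus X$. Apply Lemma \ref{HB}(b) to $C-Pu$ and the nonzero
vector $u-Pu$. A tail of the resulting net is bounded away from $0$. So
Proposition \ref{key} gives a bounded sequence $(y_n)$ in $C$ such that
$(y_n-Pu)$ spans $l^1$ asymptotically.

\end{document}
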